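\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fb}{\mathfrak b}
\newcommand{\RR}{\mathbf R}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
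\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\newcommand{\defi}[1]{\textsf{#1}}

\title{The Hanlon-Hicks-Lazarev Theorem for non-toric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Hanlon-Hicks-Lazarev Theorem on virtual resolutions to a class of embeddings that need not be toric morphisms. In particular, it holds for every embedding of a projective space, or of a complex Fano manifold of Picard rank one, in a smooth projective toric variety. We also show that it fails for some embeddings of smooth toric varieties, and we prove a weaker form that holds for all of them.
\end{abstract}

\maketitle

\section{Main results}

In this paper, $X$ is a simplicial projective toric variety of dimension $n\geq 1$ over an algebraically closed field $k$. We write $S=k[x_1,\dots,x_N]$ for its Cox ring and $\partial X$ for the complement of its dense torus. Given a finite morphism $f\colon Y\to X$, we set $c=\dim X-\dim Y$. We study the following notion of Berkesch-Erman-Smith~\cite{BES}.

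\begin{defn}
A \defi{virtual resolution} of length $\ell$ of a coherent sheaf $\cF$ on $X$ is a complex $F_0\gets\cdots\gets F_\ell$ of finitely generated $\Cl(X)$-graded free $S$-modules whose sheafification is a resolution of $\cF$.
\end{defn}

The Hanlon-Hicks-Lazarev Theorem~\cite[Theorem~A]{HHL}, in the form given by Brown-Erman~\cite[Theorem~1.2]{BE}, says that $f_*\OO_Y$ has a virtual resolution of length $c$ when $Y$ is a normal toric variety and $f$ is both a closed immersion and a toric morphism. No shorter length is possible, as one sees at the generic point of $f(Y)$. For a toric morphism, every component of $f^{-1}(\partial X)$ is torus-invariant, so their theorem is a special case of our main result.

\begin{thm}\label{thm:main}
Let $Y$ be a normal projective toric variety and $f\colon Y\to X$ a finite morphism, not necessarily toric, whose image meets the dense torus. Suppose there is an ample class $\theta\in\Pic(X)$ such that each irreducible component of $f^{-1}(\partial X)$ is either torus-invariant or $\QQ$-linearly equivalent to a rational multiple of $f^*\theta$. Then $f_*\OO_Y$ has a virtual resolution of length $c$.
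\end{thm}

The condition on the components is automatic if $\Cl(Y)$ has rank one, for instance if $Y$ is a weighted projective space. The components may have any singularities and may meet in any way. The idea of the proof is to replace the equation of each non-invariant component by a new variable. This makes $f$ monomial, and Lemma~\ref{lem:transfer} below then applies. We write $S^\theta=\bigoplus_{j\ge0}S_{j\theta}$, so that $X=\Proj(S^\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\dim Y$. If $d=0$, apply Lemma~\ref{lem:transfer} with $M=R=k[t]$ and with $S^\theta\to k[t]$ given by evaluation at the point. Now assume $d\ge1$. Let $\beta=f^*\theta$, and let $K\subseteq\Cl(Y)$ consist of the classes that become rational multiples of $\beta$ in $\Cl(Y)_\QQ$. The part $A$ of the Cox ring of $Y$ with degrees in $K$ is a normal affine semigroup ring of dimension $d+1$. It is finite over $\bigoplus_{j\geq 0}H^0(Y,j\beta)$, which is finite over $S^\theta$ because $f$ is finite.

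Let $H_1,\dots,H_s$ be the non-invariant components of $f^{-1}(\partial X)$. By hypothesis, their equations $h_1,\dots,h_s$ lie in $A$. Set
\[
R=A[z_1,\dots,z_s],\qquad \deg z_i=\deg h_i,\qquad M=R/(z_1-h_1,\dots,z_s-h_s)\cong A.
\]
Then $R$ is a normal affine semigroup ring of dimension $d+1+s$, and $\pdim_R M=s$. For a monomial $x^a\in S^\theta$, the section $f^*x^a$ is nonzero, and its divisor is supported on $f^{-1}(\partial X)$. It therefore has a unique expression $\lambda y^b h_1^{e_1}\cdots h_s^{e_s}$, where $\lambda\in k^*$, $e_i\in\NN$, and $y^b$ is a monomial in the Cox ring of $Y$. Comparing degrees gives $y^b\in A$. By uniqueness, the rule $\varphi(x^a)=\lambda y^bz_1^{e_1}\cdots z_s^{e_s}$ defines a ring homomorphism $\varphi\colon S^\theta\to R$, and its composition with $R\to M\cong A$ is $f^*$. Thus $M$ is finite over $S^\theta$, and the sheaf associated to $\bigoplus_j M_{j\beta}$ is $f_*\OO_Y$. Lemma~\ref{lem:transfer} gives a virtual resolution of length at most $s+n+1-(d+1+s)=c$.
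\end{proof}

The same lemma applies to many varieties that are not toric.

\begin{thm}\label{thm:rankone}
Assume $X$ is smooth. Let $f\colon Y\to X$ be any finite morphism from a projective variety of positive dimension. Suppose that every line bundle pulled back from $X$ is a power of a fixed ample line bundle $\cL$ on $Y$, and set $A=\bigoplus_{j\ge0}H^0(Y,\cL^j)$. For any finitely generated graded $A$-module $M\neq0$, the sheaf $f_*\widetilde M$ has a virtual resolution of length at most $n+1-\depth M$. In particular, if $A$ is Cohen-Macaulay, then $f_*\OO_Y$ has a virtual resolution of length $c$.
\end{thm}

\begin{proof}
Define $\delta\colon\Pic(X)\to\ZZ$ by $f^*\OO(\alpha)\cong\cL^{\delta(\alpha)}$. Choosing these isomorphisms on a basis gives a ring homomorphism $f^*\colon S\to A$. Let $R$ be the ring $S$, graded by $\ZZ$ via $\delta$. Fix an ample class $\theta$, and let $\varphi\colon S^\theta\to R$ be the inclusion. Since $f$ is finite, $\delta(\theta)>0$ and $M$ is finite over $S^\theta$. The variables of nonpositive degree in $R$ act on $M$ by scalars. The Auslander-Buchsbaum formula over the polynomial ring in the other variables therefore gives $\pdim_RM=N-\depth M$. Now apply Lemma~\ref{lem:transfer}.
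\end{proof}

Theorem~\ref{thm:rankone} covers every embedding, in every smooth $X$, of a Grassmannian, of a smooth complete intersection of dimension at least three in projective space, or of a K3 surface of Picard rank one. By Kodaira vanishing, it also covers every embedding of a smooth Fano variety of Picard rank one in characteristic zero.

One would most like to have the conclusion of Theorem~\ref{thm:main} for all embeddings of toric varieties, or even of Fano varieties. Both statements are false; see Examples~\ref{ex:toric} and~\ref{ex:fano}.

\begin{thm}\label{thm:false}
There are closed immersions $Y\hookrightarrow X$, with $X$ smooth, such that $\OO_Y$ has no virtual resolution of length $c$, of each of the following kinds.
\begin{enumerate}
\item In any characteristic: $Y$ is a smooth toric threefold meeting the dense torus of a sixfold $X$, and only one component of $Y\cap\partial X$ is not torus-invariant.
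\item In characteristic zero: $Y$ is a smooth Fano variety, and both $X$ and $Y$ have Picard rank two.
\end{enumerate}
\end{thm}

Our last theorem gives what we can prove with no hypothesis on the embedding. Let $v_1,\dots,v_N$ be the primitive ray generators of the fan of $X$. A \defi{primitive collection} is a minimal set $J\subseteq\{1,\dots,N\}$ whose rays do not span a cone of the fan. Call it \defi{centered} if $\sum_{j\in J}v_j=0$. Write $(x_J)=(x_j: j\in J)$, and set
\[
\fb=\bigcap\,\{(x_J) : J \text{ is a non-centered primitive collection and } |J|\le c+1\}.
\]
If there is no such $J$, then $\fb=S$ and $\pdim S/\fb=-\infty$. Recall that $Y$ is of \defi{Fano type} if there is a klt pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample.

\begin{thm}\label{thm:general}
Assume $X$ is smooth. Let $Y$ be a normal projective variety that is either toric, or $\QQ$-factorial and of Fano type in characteristic zero. Let $f\colon Y\to X$ be any finite morphism.
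\begin{enumerate}
\item For some vector bundle $\cE$ on $X$, the sheaf $f_*\OO_Y\oplus\cE$ has a virtual resolution of length~$c$.
\item The sheaf $f_*\OO_Y$ has a virtual resolution of length at most $\max\{c,\ \pdim S/\fb\}$.
\end{enumerate}
Both complexes may be chosen to be free resolutions of $S$-modules.
\end{thm}

A smooth $X$ of Picard rank two is a projective bundle over some $\PP^b$~\cite[Theorem~7.3.7]{CLS}. It has two primitive collections: the one from the fiber is centered, and the other has $b+1$ elements. This gives the following.

\begin{cor}\label{cor:ranktwo}
In Theorem~\ref{thm:general}, suppose $X$ has Picard rank two. Then $f_*\OO_Y$ has a virtual resolution of length $c$, unless $X$ is a projective bundle over $\PP^c$. In that case it has one of length at most $c+1$.
\end{cor}

By Theorem~\ref{thm:false}, neither the bundle $\cE$ in Theorem~\ref{thm:general} nor the exception in Corollary~\ref{cor:ranktwo} can be removed.

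\medskip

The earlier extensions of the Hanlon-Hicks-Lazarev Theorem that we know of concern toric morphisms. Favero-Sapronov~\cite{FS} construct minimal resolutions of length $c$ for finite toric morphisms of smooth projective toric varieties. Berkesch-Cranton Heller-Smith-Yang~\cite{BCHSY} and Borisov-Han~\cite{BH} give algebraic accounts of the cellular resolution of~\cite{HHL}, and Han~\cite{Han} extracts a minimal resolution from it. Outside the toric setting, Berkesch-Klein-Loper-Yang~\cite{BKLY} study sheaves with a virtual resolution of length equal to their codimension, which are called virtually Cohen-Macaulay, and construct such resolutions for certain Stanley-Reisner rings.

Lemma~\ref{lem:transfer} builds on the proof in~\cite{BE}, from which we take the pushout of lattices and the use of Hochster's Theorem. We apply these to a larger semigroup ring that need not be finite over $S$, and we recover finiteness by a derived tensor product. The resulting complexes need not be acyclic. In Theorem~\ref{thm:rankone}, the larger ring comes from a Lawrence ideal, as in the work of Bayer-Popescu-Sturmfels~\cite{BPS}. The mapping cones used for Theorem~\ref{thm:general} are in the spirit of Auslander-Buchweitz approximation~\cite{AB} and of the mapping cone construction in~\cite{BKLY}.

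\section{A fact about semigroup rings}

Fix an ample class $\theta\in\Pic(X)$. For each maximal cone $\sigma$, there is a monomial of degree $\theta$ involving exactly the variables whose rays are not in $\sigma$. Hence the sheaf associated to a graded $S$-module $Q$ agrees with the sheaf on $\Proj(S^\theta)$ associated to $\bigoplus_{j}Q_{j\theta}$.

\begin{lemma}\label{lem:transfer}
Let $R=k[P]$ be a normal affine semigroup ring, graded by an abelian group $K$ so that monomials are homogeneous, and let $\beta\in K$ have infinite order. Let $\varphi\colon S^\theta\to R$ be a $k$-algebra homomorphism taking each monomial of degree $j\theta$ to a nonzero scalar multiple of a monomial of degree $j\beta$. Let $M$ be a $K$-graded $R$-module that is finitely generated over $S^\theta$ and has $p=\pdim_RM<\infty$. Then the sheaf on $X$ associated to $\bigoplus_jM_{j\beta}$ has a virtual resolution of length at most
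\[
p+n+1-\dim R.
\]
\end{lemma}

\begin{proof}
We first build a Cohen-Macaulay ring over both $R$ and $S$. The lattice $L_\theta=\{a\in\ZZ^N:\deg x^a\in\ZZ\theta\}$ has rank $n+1$. It contains a vector with positive entries, so it is generated by $L_\theta\cap\NN^N$. Writing $\varphi(x^a)=\lambda(a)\chi^{\psi(a)}$ therefore defines group homomorphisms $\psi\colon L_\theta\to\ZZ P$ and $\lambda\colon L_\theta\to k^*$. Since $k^*$ is divisible, we may extend $\lambda$ to $\ZZ^N$. Form the pushout
\[
L=(\ZZ P\oplus\ZZ^N)/\{(\psi(a),-a):a\in L_\theta\}.
\]
The group $\ZZ P$ embeds in $L$ with quotient $\ZZ^N/L_\theta$, so $L$ has rank
\[
D=\dim R+N-n-1.
\]
Let $P'\subseteq L$ consist of the elements with a positive multiple in the image of $P\oplus\NN^N$, and set $\Lambda=k[P']$. We make $\Lambda$ an $S$-algebra by $x^a\mapsto\lambda(a)\chi^{(0,a)}$. On $S^\theta$ this agrees with $\varphi$, so $\Lambda$ is an algebra over $R\otimes_{S^\theta}S$. The monoid $P'$ is the product of the torsion subgroup of $L$ with a normal affine semigroup of rank $D$. In particular it is finitely generated, and so $\Lambda$ is finite over $R\otimes_{S^\theta}S$. Normal affine semigroup rings are Cohen-Macaulay by Hochster's Theorem~\cite[Theorem~1]{Hoc}. Hence $\Lambda$ has depth $D$ at every maximal ideal.

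The ring $\Lambda$ is graded by $K'=(K\oplus\Cl(X))/\ZZ(\beta,-\theta)$. Both $K$ and $\Cl(X)$ embed in $K'$, because $\theta$ and $\beta$ have infinite order. We claim that
\begin{equation}\label{eq:part}
\bigoplus_{\gamma\in K}\Lambda_\gamma=R.
\end{equation}
The elements of $L$ with degree in $K$ are those of $\ZZ P$, so we must show that $P'\cap\ZZ P=P$. Suppose that $m\in\ZZ P$ and that $em=(u,a)$ in $L$, where $e>0$, $u\in P$, and $a\in\NN^N$. Passing to $L/\ZZ P$ shows that $a\in L_\theta$. Thus $em=u+\psi(a)\in P$, and $m\in P$ by normality.

Let $F$ be a resolution of $M$ of length $p$ by finitely generated graded projective $R$-modules, and set $G=\Lambda\otimes_RF$. The homology of $G$ is finitely generated over $\Lambda$ and is killed by the annihilator $I$ of $M$. Since $M$ is finite over $S^\theta$, so is $R/I$. Hence $\Lambda/I\Lambda$ is finite over $S$, and so is the homology of $G$.

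Let $G'$ be the part of $G$ with degrees in $\Cl(X)$. It is a direct summand of $G$ as a complex of $S$-modules. By~\eqref{eq:part}, the part of $G$ with degrees in $K$ is $F$. Therefore $\bigoplus_jG'_{j\theta}=\bigoplus_jF_{j\beta}$, which resolves $\bigoplus_jM_{j\beta}$. Since $S$ is positively graded, the complex $G'$ has a minimal graded free resolution, and this is a virtual resolution of the required sheaf.

It remains to bound its length. Its $i$th term has rank $\dim_kH_i(G'\otimes_S\operatorname{Kos}(x))$, where $\operatorname{Kos}(x)$ is the Koszul complex on $x_1,\dots,x_N$. Now $G\otimes_S\operatorname{Kos}(x)$ is a complex of finitely generated projective $\Lambda$-modules in homological degrees $0,\dots,p+N$, with homology of finite length. After localizing at a maximal ideal $\mathfrak m$, it is unchanged by $\RR\Gamma_{\mathfrak m}$. As $H^i_{\mathfrak m}(\Lambda)=0$ for $i<D$, its homology vanishes in degrees greater than $p+N-D=p+n+1-\dim R$.
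\end{proof}

\section{Some facts about arbitrary embeddings}

In this section, $X$, $Y$, and $f$ are as in Theorem~\ref{thm:general}. All modules and maps are $\Pic(X)$-graded, and sheaves over $\Spec(S)$ are equivariant for the corresponding torus. Complexes are indexed cohomologically. Let $U\subseteq\Spec(S)$ be the complement of the irrelevant locus, which is the union of the $V(x_J)$ over all primitive collections $J$~\cite[Proposition~5.1.6]{CLS}. Let $U^+\supseteq U$ be the open set obtained by removing only those $V(x_J)$ with $J$ not centered. Write $\Eff\subseteq\Pic(X)$ for the set of lattice points of the effective cone, and set
\[
A=\bigoplus_{\alpha\in\Eff}H^0(Y,f^*\OO(\alpha)).
\]

\begin{lemma}\label{lem:ring}
The ring $A$ is a finitely generated Cohen-Macaulay domain of dimension $N-c$, and its sheaf on $X$ is $f_*\OO_Y$. The morphism $\Spec(A)\to\Spec(S)$ is finite over $U^+$.
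\end{lemma}

\begin{proof}
The group $\Pic(Y)$ is free of finite rank. Let $A_Y=\bigoplus_{\cL\in\Pic(Y)}H^0(Y,\cL)$. Then $A$ is the ring of invariants of a torus acting on $A_Y\otimes_kk[\Eff]$. If $Y$ is toric, then $A$ is a normal affine semigroup ring, and Hochster's Theorem applies. If $Y$ is of Fano type, then $A_Y$ is finitely generated with log terminal, and hence rational, singularities~\cite[Theorem~1.1]{GOST}. Rings of invariants of reductive groups inherit rational singularities~\cite{Bou}, so $A$ is again Cohen-Macaulay. Its fraction field has transcendence degree $\dim Y+N-n=N-c$.

Let $\cF$ be the pullback of $f_*\OO_Y$ to $U$, so that $\Gamma(U,\cF)=\bigoplus_{\alpha\in\Pic(X)}H^0(Y,f^*\OO(\alpha))$. The degrees of the variables outside a maximal cone form a basis of $\Pic(X)$. Hence the inclusion $A\subseteq\Gamma(U,\cF)$ becomes an equality after inverting these variables, and $A|_U=\cF$.

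Fix a point of $U^+$, and let $I$ index the variables that vanish there. The primitive collections $J_1,\dots,J_s$ contained in $I$ are centered. They are also pairwise disjoint. Indeed, if distinct centered collections $J$ and $J'$ met, then the vector $\sum_{J\setminus J'}v_j=\sum_{J'\setminus J}v_j$ would lie in the relative interiors of two distinct cones.

Set $S_I=S[x_i^{-1}:i\notin I]$, and write $S_I=S'[x_j: j\in J_1\cup\dots\cup J_s]$, where $S'$ involves only the other variables. Since the $J_l$ are centered, there is a homomorphism $\rho\colon\Pic(X)\to\ZZ^s$ taking $\deg x_j$ to the $l$th basis vector for $j\in J_l$, and taking the degrees of the other variables to zero. For this grading, $U\cap\Spec(S_I)$ is the standard $\mathbb G_m^s$-torsor over $Z=\Spec(S')\times\prod_l\PP^{|J_l|-1}$. So there is a coherent sheaf $\cF'$ on $Z$ with
\[
\Gamma(U,\cF)\otimes_SS_I=\bigoplus_{e\in\ZZ^s}H^0(Z,\cF'(e)).
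\]
As $\rho(\Eff)\subseteq\NN^s$, the module $A\otimes_SS_I$ lies in the part with $e\in\NN^s$. That part is finitely generated over $S_I$, since it is the module of global sections of a coherent sheaf on $\Spec_Z\bigoplus_{e\in\NN^s}\OO(e)$, which is proper over $\Spec(S_I)$.
\end{proof}

For a bounded complex $C$ of finitely generated $S$-modules, set $C^\dagger=\RR\Hom_S(C,S)[c]$.

\begin{lemma}\label{lem:duality}
There are finitely generated $S$-modules $Q$ and $Q'$, with $Q'$ of codimension at least $c$, and a morphism $(Q')^\dagger\to Q$ in the derived category that is an isomorphism over $U^+$, such that $Q|_{U^+}\cong A|_{U^+}$.
\end{lemma}

\begin{proof}
Homogeneous generators of $A$ embed $\Spec(A)$ equivariantly in some $\mathbb A^s_S$, with codimension $s+c$. Let $\pi\colon\PP^s_S\to\Spec(S)$ be the compactification, and identify $\OO(1)$ with the line bundle of the hyperplane at infinity. Set $\mathbf D=\RR\mathcal Hom(-,\omega_\pi)[s+c]$. Since $A$ is Cohen-Macaulay, $A'=\mathbf D(A)$ is a module on $\mathbb A^s_S$, and $\mathbf D(A')\cong A$. Extend $A$ and $A'$ to coherent sheaves $\cA$ and $\cA'$ on $\PP^s_S$ supported on the closure of $\Spec(A)$.

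A morphism over $\mathbb A^s_S$ between bounded complexes of coherent sheaves on $\PP^s_S$ extends once we allow a pole of high order at infinity. For $e\gg0$, the isomorphism $\mathbf D(A')\cong A$ thus extends to a morphism $\mathbf D(\cA'(e))\to\cA(e)$. We may also assume that $\cA(e)$ and $\cA'(e)$ have no higher direct images. Set $Q=\pi_*\cA(e)$ and $Q'=\pi_*\cA'(e)$; both have dimension at most $N-c$. Applying $\RR\pi_*$ and duality for $\pi$ gives a morphism $(Q')^\dagger\to Q$. Over $U^+$, the scheme $\Spec(A)$ is finite by Lemma~\ref{lem:ring}, and so it is closed in $\PP^s_{U^+}$. There the supports of $\cA$ and $\cA'$ miss the hyperplane at infinity, and the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:cones}
Let $Q$ and $Q'$ be finitely generated $S$-modules, with $Q'$ of codimension at least $c$. Suppose that $(Q')^\dagger\to Q$ is an isomorphism over $W=\Spec(S)\setminus V(\mathfrak a)$, where $\mathfrak a$ is a monomial ideal.
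\begin{enumerate}
\item There is a finitely generated module $M$ with $\pdim M\le c$ such that $M|_W$ is the direct sum of $Q|_W$ and a vector bundle.
\item There is a finitely generated module $M$ with $\pdim M\le\max\{c,\pdim S/\mathfrak a\}$ such that $M|_W\cong Q|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the asserted bound on $\pdim M$. The complex $C=(Q')^\dagger$ satisfies
\begin{equation}\label{eq:range}
H^i(C)=0\ \text{ for } i<0,\qquad \Ext^i_S(C,S)=0\ \text{ for } i>\ell.
\end{equation}
We remove its higher cohomology one degree at a time. Suppose its top cohomology is in degree $j\ge1$, and complete $C\to Q$ to a triangle $\Phi\to C\to Q\to\Phi[1]$. Since $H^j(Q)=0$, there is a finitely generated free module $T$ and a map $T[-j]\to\Phi$ inducing a surjection $T\to H^j(C)$.

For (2), we modify $T$ as follows. Let $\mathfrak a^{[m]}$ be the ideal generated by the $m$th powers of the monomials in $\mathfrak a$. The cohomology of $\Phi$ is supported on $V(\mathfrak a)$, so
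\[
\varinjlim_m\Ext^j_S(S/\mathfrak a^{[m]},\Phi)=H^j(\RR\Gamma_{\mathfrak a}\Phi)=H^j(\Phi).
\]
Our map therefore factors through $(T/\mathfrak a^{[m]}T)[-j]$ for $m\gg0$, and we replace $T$ by this quotient. The endomorphism $x_i\mapsto x_i^m$ of $S$ is flat, so $\pdim T\le\pdim S/\mathfrak a\le\ell$.

In both cases, let $C_1$ be the cone of $T[-j]\to C$. The composition $T[-j]\to C\to Q$ is zero, so $C\to Q$ factors through $C_1$. The triangle $C\to C_1\to T[1-j]\to C[1]$ shows that $C_1$ satisfies~\eqref{eq:range} and has no cohomology in degrees $\ge j$. In case (2), the map $C_1\to Q$ is still an isomorphism over $W$. After at most $j$ such steps we obtain a factorization $C\to M\to Q$, where $M$ is a module with $\pdim M\le\ell$. This proves (2).

In case (1), the factorization gives $M|_W\cong Q|_W\oplus\cE$, where the sheaf $\cE$ is the restriction of the cone of $C\to M$. That cone is represented by a bounded complex of free modules in degrees $\ge0$. Thus $\cE$ has a finite right resolution by vector bundles, and so it is a vector bundle.
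\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:duality} and~\ref{lem:cones}(1) give a module $M$ with $\pdim M\le c$ and $M|_{U^+}\cong A|_{U^+}\oplus\cE$, where $\cE$ is a vector bundle. Restricting to $U$ and descending to $X$ proves~(1).

For (2), let $W=\Spec(S)\setminus V(\fb)$, and let $\iota\colon U^+\to W$ be the inclusion. The complement $W\setminus U^+$ has codimension at least $c+2$, so $M$ has depth at least two along it. Hence
\[
M|_W=\iota_*(M|_{U^+})=\cF\oplus\iota_*\cE,\qquad\text{where }\cF=\iota_*(A|_{U^+}).
\]
The sheaf $\cF$ is thus coherent and locally of projective dimension at most $c$. Its support has codimension $c$, so $\cF^\dagger=\mathcal Ext^c(\cF,\OO_W)$ is a sheaf. Let $Q$ and $Q'$ be the images of the maps
\[
M\to\Gamma(W,\cF)\qquad\text{and}\qquad\Ext^c_S(M,S)\to\Gamma(W,\cF^\dagger)
\]
given by the splitting. Then $Q|_W=\cF$ and $Q'|_W=\cF^\dagger$, and $Q'$ has codimension $c$. Since $\pdim M\le c$, there is a truncation map $M^\dagger\to\Ext^c_S(M,S)$, and hence a map $M^\dagger\to Q'$. Dualizing gives $(Q')^\dagger\to M\to Q$. Over $W$, this is the inclusion of the summand $\cF$ followed by the projection onto it. Lemma~\ref{lem:cones}(2) now provides a module of projective dimension at most $\max\{c,\pdim S/\fb\}$ that agrees with $A$ over $U$.
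\end{proof}

\section{Examples}

\begin{example}
In Theorem~\ref{thm:rankone}, take $X=\PP^a\times\PP^b$ with $S=k[x_0,\dots,x_a,y_0,\dots,y_b]$, and take $\theta=(1,1)$ and $M=A$. Say $f$ is given by forms $g_0,\dots,g_a$ and $h_0,\dots,h_b$ in $A$. The ring $\Lambda$ of Lemma~\ref{lem:transfer} is defined by the $2\times2$ minors of a generic $2\times(a+b+2)$ matrix. So $G$ is quasi-isomorphic to the Eagon-Northcott complex over $A\otimes_kS$ of
\[
\begin{pmatrix}
x_0&\cdots&x_a&h_0&\cdots&h_b\\
g_0&\cdots&g_a&y_0&\cdots&y_b
\end{pmatrix}.
\]
The minors $x_iy_j-g_ih_j$ make its homology finite over $S$. If $A$ is Cohen-Macaulay, then its minimal free resolution over $S$ has length $a+b-\dim Y$.
\end{example}

Both examples for Theorem~\ref{thm:false} rest on one obstruction. Let $C\subseteq\PP^2$ be a smooth quintic with equation $q^5+z\,g(p,q,z)=0$. By Bertini's Theorem, a general quartic $g$ gives such a curve in any characteristic. The line $z=0$ meets $C$ only at $o=[1:0:0]$, so $\OO_C(1)\cong\OO_C(5o)$ and $\omega_C\cong\OO_C(10o)$. Embed $\PP^2\times\PP^1$ in $\PP^5$ by the Segre map, and embed $\PP^5$ linearly in $\PP^m$ for some $m\geq5$. Let $Z$ be the line $\{o\}\times\PP^1$.

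\begin{lemma}\label{lem:obstruction}
The restriction of $\OO_{C\times\PP^1}$ to $\PP^m\setminus Z$ has no resolution of length $m-2$ by finite sums of line bundles.
\end{lemma}

\begin{proof}
The line $Z$ has codimension $m-1\ge2$. Such a resolution would therefore extend to a complex $F$ of graded free modules of length $m-2$ over the coordinate ring of $\PP^m$. Its higher homology is supported on the cone over $Z$, whose codimension exceeds the length of $F$. By the Peskine-Szpiro acyclicity lemma~\cite{PS}, this homology vanishes. Thus $M=H_0(F)$ has depth at least three. Its support is the cone over $C\times\PP^1$, so $M$ is Cohen-Macaulay of dimension three.

In particular, $M$ embeds in its localization at the generic point of this cone. So $\widetilde M$ is a maximal Cohen-Macaulay sheaf of rank one on the smooth surface $C\times\PP^1$, that is, a line bundle. It is trivial away from $Z$, and hence $\widetilde M\cong\OO_C(eo)\boxtimes\OO_{\PP^1}$ for some $e\in\ZZ$. As $\depth M=3$, we have $H^1(\widetilde M(j))=0$ for all $j$. However,
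\[
H^1(\widetilde M)\cong H^0(C,\OO_C((10-e)o))^*\qquad\text{and}\qquad H^1(\widetilde M(-2))\cong H^0(C,\OO_C((e-10)o)).
\]
The first group is nonzero if $e\le10$, and the second is nonzero if $e\ge10$.
\end{proof}

\begin{example}\label{ex:toric}
We prove Theorem~\ref{thm:false}(1). Let $w_0,w_1$ be coordinates on $\PP^1$, so that the coordinates on $X_0=\PP^5$ are the products $pw_j$, $qw_j$, $zw_j$. The line $Z$ lies in $\Pi=V(zw_0,zw_1)$, and both are torus-invariant. Let $X_1$ be the blowup of $X_0$ along $Z$. For $1\le i\le4$, let $X_{i+1}$ be the blowup of $X_i$ along the intersection of the newest exceptional divisor with the strict transform of $\Pi$. Then $X_5$ is a smooth projective toric variety containing $\PP^5\setminus Z$.

On $\PP^2\times\PP^1$, the ideals of $Z$ and $\Pi$ restrict to $(q,z)$ and $(z)$. Each blowup divides the ideal of the strict transform of $\Pi$ once by the exceptional ideal. By induction, the strict transform of $\PP^2\times\PP^1$ in $X_5$ is therefore $Y=\Sigma\times\PP^1$, where $\Sigma$ is the blowup of $\PP^2$ at $o$ and at the next four infinitely near points along the line $z=0$. These are torus-fixed points, so $Y$ is a smooth toric threefold, and $Y\to X_5$ is a toric morphism.

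Let $E$ be the sum of the total transforms of the five exceptional divisors on $X_5$. Let $C'$ and $B'$ be the strict transforms in $Y$ of $C\times\PP^1$ and $V(z)\times\PP^1$. The curve $C$ has contact of order five with the line $z=0$. Hence both pass through all five centers, and $C'$ and $B'$ are disjoint. The rational function $(q^5+zg)/z^5$ on $Y$ has divisor $C'-5B'-4E|_Y$. As a rational section of $\OO(4E)|_Y$, it thus has disjoint zeros and poles. Its graph is a closed immersion of $Y$ in the smooth projective toric sixfold
\[
X=\PP(\OO_{X_5}\oplus\OO_{X_5}(4E)).
\]
The zero section of $X$ cuts out $C'$ on $Y$, and all other components of $Y\cap\partial X$ are torus-invariant.

Suppose that $\OO_Y$ had a virtual resolution of length three. The zero section is a Cartier divisor not containing $Y$, so restricting to it gives a resolution of $\OO_{C'}$ on $X_5$ by sums of line bundles. Restricting further to $\PP^5\setminus Z$ contradicts Lemma~\ref{lem:obstruction}.
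\end{example}

\begin{example}\label{ex:fano}
We prove Theorem~\ref{thm:false}(2). In characteristic zero, let $Y_1$ be the hypersurface
\[
q^5+p^4=u_0^{20}+\cdots+u_{11}^{20}
\]
in $\PP(1^{12},4,5)$, where $u_i$, $q$, $p$ have degrees $1$, $4$, $5$. It misses the two singular points of the ambient space, it is smooth, and $\omega_{Y_1}\cong\OO(-1)$. It has Picard rank one by the Lefschetz theorem. So $Y=Y_1\times\PP^1$ is a smooth Fano variety of dimension $13$ and Picard rank two. Consider the sections
\[
u_0,\dots,u_{11};\qquad pw_0,\ pw_1;\qquad \mu w_0,\ \mu w_1\quad(\mu\text{ a monomial of degree }4),
\]
and let $c+1$ be the size of the last group. Let $X$ be the toric $\PP^{13}$-bundle over $\PP^c$ with one Cox variable for each section, of degree $(1,0)$, $(1,1)$, or $(0,1)$ according to its group. The first two groups together have no common zero on $Y$, and neither does the third. We therefore get a morphism $Y\to X$.

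This is a closed immersion, of codimension $c$. Indeed, $Y$ is covered by the sets $u_iw_j\ne0$ and $pqw_j\neq0$, which are preimages of affine charts of $X$. On a set of the first kind, setting $u_i=w_j=1$ shows that all coordinates come from $X$. On a set of the second kind, the coordinate ring is generated by $w_{1-j}/w_j$ and the $u_iq/p$, which come from $X$, together with $(p^4/q^5)^{\pm1}$. The functions $u_i^4/q$ also come from $X$, and
\[
p^4/q^5=-1+\sum_i(u_i^4/q)^5,\qquad q^5/p^4=-1+\sum_i(u_iq/p)^4(u_i^4/q)^4.
\]

The open set of $X$ where the variable for $u_0$ is nonzero is $(\PP^{c+2}\setminus Z)\times\mathbb A^{11}$, where the line $Z$ is cut out by the third group of variables. The part of $Y$ in this open set is flat over $\mathbb A^{11}$. Its fiber over the origin is $(C\setminus\{o\})\times\PP^1$ for the smooth quintic $C=V(q^5+p^4z-z^5)$, embedded as in Lemma~\ref{lem:obstruction} with $m=c+2$. Restricting to this fiber shows that $\OO_Y$ has no virtual resolution of length $c$. By Corollary~\ref{cor:ranktwo}, its shortest virtual resolution has length exactly $c+1$.
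\end{example}

\begin{remark}
Two questions remain. We do not know whether the bound $c+1$ of Corollary~\ref{cor:ranktwo} holds for smooth $X$ of every Picard rank. We also do not know whether a toric surface can replace the threefold in Theorem~\ref{thm:false}(1); by Theorem~\ref{thm:rankone}, a toric curve cannot.
\end{remark}

\begin{thebibliography}{BCHSY25}

\bibitem[AB89]{AB}
M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France \textbf{38} (1989), 5--37.

\bibitem[BCHSY25]{BCHSY}
C.~Berkesch, L.~Cranton Heller, G.~G.~Smith, and J.~Yang, \emph{Cellular free resolutions for normalizations of toric ideals}, arXiv:2512.17871.

\bibitem[BE24]{BE}
M.~K.~Brown and D.~Erman, \emph{A short proof of the Hanlon-Hicks-Lazarev Theorem}, Forum Math. Sigma \textbf{12} (2024); arXiv:2303.14319.

\bibitem[BES20]{BES}
C.~Berkesch, D.~Erman, and G.~G.~Smith, \emph{Virtual resolutions for a product of projective spaces}, Algebr. Geom. \textbf{7} (2020), 460--481.

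\bibitem[BH25]{BH}
L.~Borisov and Z.~Han, \emph{Hanlon-Hicks-Lazarev resolution revisited}, arXiv:2509.11077.

\bibitem[BKLY20]{BKLY}
C.~Berkesch, P.~Klein, M.~C.~Loper, and J.~Yang, \emph{Homological and combinatorial aspects of virtually Cohen-Macaulay sheaves}, arXiv:2012.14047.

\bibitem[Bou87]{Bou}
J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BPS01]{BPS}
D.~Bayer, S.~Popescu, and B.~Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. \textbf{534} (2001), 169--186.

\bibitem[CLS11]{CLS}
D.~A.~Cox, J.~B.~Little, and H.~K.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.

\bibitem[FS24]{FS}
D.~Favero and M.~Sapronov, \emph{Line bundle resolutions via the coherent-constructible correspondence}, arXiv:2411.17873.

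\bibitem[GOST15]{GOST}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem[Han26]{Han}
Z.~Han, \emph{Minimal resolutions of toric substacks by line bundles}, arXiv:2604.14384.

\bibitem[HHL24]{HHL}
A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Resolutions of toric subvarieties by line bundles and applications}, Forum Math. Pi \textbf{12} (2024); arXiv:2303.03763.

\bibitem[Hoc72]{Hoc}
M.~Hochster, \emph{Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\end{thebibliography}

\end{document}
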